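\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Localised radial patterns near a Turing instability from a single Volterra equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

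\begin{abstract}
\noindent Hill showed that spots and rings bifurcate from a Turing instability of a two-component reaction-diffusion system in dimension $n+1$, with $n>0$ real. We give a simpler, self-contained proof. Variation of constants with a matrix Hankel function makes the linear part of the amplitude equations exact. The core then becomes a boundary condition at $r=1$, and one Volterra equation supplies the decaying solutions. Four details of the original asymptotic formulae have to be corrected, and we show why.
\end{abstract}

\section{Introduction}

We are concerned with stationary radial solutions of a two-component system $\partial_t\bu=\mathbf D(\mu)\Delta\bu-\mathbf f(\bu,\mu)$ on $\mathbb R^{n+1}$ that approach a uniform state at infinity. On radial functions the Laplacian is $\Delta_n=\partial_r^2+\frac nr\partial_r$, so the problem makes sense for every real $n>0$. The review \cite{BHL} describes the applications.

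In 2009, Lloyd and Sandstede \cite{LS} used Scheel's radial spatial dynamics \cite{Scheel} to construct a spot (spot A) and two rings in the planar Swift--Hohenberg equation. In 2013, McCalla and Sandstede \cite{MS} obtained a second spot (spot B) by geometric blow-up, for $n=1,2$. Rings and spot B rest on a non-degenerate solution of a Ginzburg--Landau equation, which for $n=1$ was verified by computer in \cite{BGW}. Hill \cite{Hill} treated general systems and real $n$, and his proof is the simplest we know of. It takes a normal form from \cite{Scheel,HBL} and a ground state from the elliptic literature. It then follows decaying solutions through a rescaling chart and a transition chart, with a different passage for each pattern, and matches them to the core at a large radius.

We keep from these works the division into core and far field, the use of a normal form, and the Ginzburg--Landau scaling. The simplification comes from three changes.
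\begin{enumerate}
\item The carrier wave is the exact Hankel solution of the linearised system, including its dependence on $\mu$. There are no linear error terms, so we can match at $r=1$, and $\mu$ is the only small parameter. (Bessel carriers appear in the formal expansions of \cite{HL}.)
\item Decaying solutions are labelled by their amplitude at infinity, like the Jost solutions of scattering theory. They solve one Volterra equation on all of $[1,\infty)$, and Gronwall's inequality replaces the charts.
\item Rings and spot B are zeros of the same pair of scalar equations. Brouwer's theorem finds them without estimates on derivatives.
\end{enumerate}
Beyond textbook analysis, we quote only two classical formulae for Bessel functions.

In \S\ref{s:results} we construct the ground state and state the theorem. The proof occupies \S\ref{s:proof}. In \S\ref{s:disc}, which the proof does not use, we show that our corrections to the statement in \cite{Hill} are needed.

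\section{Main Results}\label{s:results}

After moving the uniform state to zero and inverting $\mathbf D$, the equation is
\begin{equation}\label{RD}
\Delta_n\bu=\mathbf M\bu+\mathbf F(\bu),
\end{equation}
where
\[
\mathbf M=\mathbf M_1+\mu\mathbf M_2+\cO(\mu^2),\qquad
\mathbf F=\mathbf Q(\bu,\bu)+\mathbf C(\bu,\bu,\bu)+\cO(|\mu||\bu|^2+|\bu|^4),
\]
and $\mathbf Q,\mathbf C$ are symmetric multilinear maps. In \cite{Hill} the remainders are discarded. We allow any for which the right-hand side is $C^5$ in $(\bu,\mu)$. As there, we normalise the wave number to one and choose the sign of $\mu$ so that $c_0>0$.

\begin{hyp}\label{hyp}
There is a basis $\hat U_0,\hat U_1$ of $\mathbb R^2$, with dual basis $\hat U_0^*,\hat U_1^*$, such that
\[
(\mathbf M_1+1)\hat U_0=0,\qquad(\mathbf M_1+1)\hat U_1=\hat U_0,\qquad c_0:=-\tfrac14\langle\hat U_1^*,\mathbf M_2\hat U_0\rangle>0.
\]
\end{hyp}

With $\mathbf Q_{ij}=\mathbf Q(\hat U_i,\hat U_j)$ and $\mathbf C_{000}=\mathbf C(\hat U_0,\hat U_0,\hat U_0)$, put
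\[
\gamma=\langle\hat U_1^*,\mathbf Q_{00}\rangle,\qquad
c_3=-\tfrac56\gamma\big(\langle\hat U_0^*,\mathbf Q_{00}\rangle+\langle\hat U_1^*,\mathbf Q_{01}\rangle\big)-\tfrac{19}{18}\gamma^2-\tfrac34\langle\hat U_1^*,\mathbf C_{000}\rangle.
\]

\begin{defn}
Let $J^{(n)}_\ell(r)=\Gamma(\frac{n+1}2)(2/r)^{\frac{n-1}2}J_{\ell+\frac{n-1}2}(r)$ and
\[
h(r)=\sqrt{\tfrac\pi2}\,r^{-\frac{n-1}2}H^{(1)}_{\frac{n-1}2}(r),\qquad
\beta_n=\frac{\sqrt\pi}{2^{n/2}\Gamma(\frac{n+1}2)},\qquad
\nu_n=\Big(\frac38\Big)^{\frac n2}\frac{\pi}{3\Gamma(\frac n2)}.
\]
We write $\phi=\re h$, so that $\phi=\beta_nJ_0^{(n)}$ and $\phi'=-\beta_nJ_1^{(n)}$.
\end{defn}

The function $h$ solves $(\Delta_n+1)h=0$. Hankel's expansion \cite[\S7.2]{Watson} gives
\begin{equation}\label{hankel}
h(z)=z^{-n/2}\e^{\I(z-n\pi/4)}S(z),\qquad S(z)=1+S_1z^{-1}+\cO(|z|^{-2})\quad(|z|\to\infty,\ |\arg z|\le\tfrac{3\pi}4),
\end{equation}
with $S$ holomorphic. Sonine's integral \cite[\S13.46]{Watson} states that $\int_0^\infty t^{1-\nu}J_\nu^3\D t=2^{\nu-1}(\sqrt3/4)^{2\nu-1}/(\sqrt\pi\,\Gamma(\nu+\frac12))$ for $\nu>-\frac12$. In our notation,
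\begin{equation}\label{sonine}
\int_0^\infty r^n\phi^3\D r=2\nu_n.
\end{equation}

The envelope of rings and spot B is the ground state $Q$ of $\Delta Q=Q-|\mathbf x|^{2-n}Q^3$ among radial functions on $\mathbb R^3$. With $q(s)=sQ(s)$ this problem reads
\begin{equation}\label{GL}
q''=q-s^{-n}q^3,\qquad q>0,\qquad q=\cO(s)\ \text{ as }s\to0,\qquad q(\infty)=0.
\end{equation}
For non-degeneracy we use the generalised Pohozaev function of Yanagida \cite{Yan}, in the manner of Shioji and Watanabe \cite{SW}.

\begin{prop}\label{prop:GL}
For $0<n<3$, problem \eqref{GL} has a solution with $q_n:=q'(0)>0$ and $\lim_{s\to\infty}\e^sq>0$. The solution $\psi\sim\e^{-s}$ of $\psi''=\psi-3s^{-n}q^2\psi$ belongs to $C^1[0,\infty)$ and has $\psi(0)\neq0$. For $3\le n<4$, problem \eqref{GL} has no solution.
\end{prop}

\begin{proof}
Let $n<3$. On the unit ball of $H^1_0(0,\infty)$ we have $|f(s)|\le\min(\sqrt s,1)$. So the contributions to $\int s^{-n}f^4$ from near $0$ and near $\infty$ are uniformly small, and this functional is weakly continuous. It has a nonnegative maximiser, a multiple $q$ of which is a positive solution of the differential equation. This is the ground state.

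If $q=\cO(s^\beta)$ at $0$ with $\beta\ge\frac12$, two integrations give $q=\cO(s^{\beta'})$ for all $\beta'\le1$ with $\beta'<\beta+3-n$. Hence $q=\cO(s)$, and the potential $s^{-n}q^2$ is integrable on $(0,\infty)$. Linear theory now gives all the assertions for $n<3$ except $\psi(0)\ne0$.

For any solution of \eqref{GL} with $0<n<4$, put $m=n/3$, $\alpha=s^m$ and
\[
J=\alpha\big(q'^2-q^2+\tfrac12s^{-n}q^4\big)-\alpha'qq'+\tfrac12\alpha''q^2,\qquad\text{so that}\qquad
J'=\tfrac m2s^{m-3}\big((1-m)(2-m)-4s^2\big)q^2.
\]
As $q'$ is bounded and $q$ decays exponentially, $J(0)=J(\infty)=0$. For $n\ge3$ this contradicts $J'<0$. For $n<3$, $J$ first increases and then decreases, so $J>0$.

Suppose that $\psi(0)=0$, and let $w=\pm\psi/q$ with $w(0)>0$. Put $Y=q^2w'$ and $X=\alpha s^{-n}q^4w+(2\alpha q'/q-\alpha')Y$. Differentiation gives
\[
Y'=-2s^{-n}q^4w,\qquad X'=-2Jw',
\]
and $X,Y$ vanish at $0$ and $\infty$. Thus $Y<0$ on a maximal interval $(0,s_1)$, and $X(s_1)>0$. This forces $s_1<\infty$ and, as $Y(s_1)=0$, also $w(s_1)>0$. Since $w$ decreases on $(0,s_1)$, it is positive there. So $Y'<0$ there, contradicting $Y(s_1)=0$.
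\end{proof}

\begin{thm}\label{thm}
Fix $n>0$ and assume Hypothesis~\ref{hyp}. For all small $\mu>0$, equation \eqref{RD} has the following solutions. They are regular at $r=0$ and are $\cO(r^{-n/2}\e^{-\eps r})$ as $r\to\infty$, where $\eps=\sqrt{c_0\mu}\,(1+\cO(\mu))$. The expansions hold uniformly on every bounded interval.
\begin{enumerate}[label=(\roman*)]
\item (Spot A) If $\gamma\ne0$, then
\[
\bu_A=(c_0\mu)^{\frac12}\frac{\beta_n}{\nu_n\gamma}J_0^{(n)}\hat U_0+
\begin{cases}\cO(\mu),&n>1,\\ \cO(\mu|\log\mu|),&n=1,\\ \cO(\mu^{\frac{1+n}2}),&n<1.\end{cases}
\]
\item (Rings) If $n<3$ and $c_3<0$, then, for a constant $\kappa$ independent of $\mu$,
\[
\bu_R=\pm(c_0\mu)^{\frac{4-n}4}\frac{2q_n\beta_n}{\sqrt{|c_3|}}\Big[rJ_1^{(n)}\hat U_0+2J_0^{(n)}(\hat U_1+\kappa\hat U_0)\Big]+\cO\big(\mu^{\frac{6-n}4}+\mu^{\frac{4-n}2}\big).
\]
\item (Spot B) If $n<3$, $c_3<0$ and $\gamma\neq0$, then
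\[
\bu_B=-\sgn(\gamma)(c_0\mu)^{\frac{4-n}8}\Big(\frac{2q_n}{\nu_n|\gamma|\sqrt{|c_3|}}\Big)^{\frac12}\beta_nJ_0^{(n)}\hat U_0+\cO\big(\mu^{\frac12}+\mu^{\frac{4-n}4}\big).
\]
\item (Fold) Regard $\gamma$ as a parameter, with $\mathbf F$ analytic in $(\bu,\mu,\gamma)$ (for instance, a polynomial) and $c_3>0$ at $\gamma=0$. There are constants $r_0,r_1>0$ such that the branch of spot A has a non-degenerate fold at
\begin{equation}\label{fold}
\gamma=\pm(c_0\mu)^{\frac14}\frac{\sqrt{c_3}}{\nu_n}\Big(\int_{r_0}^{r_1\mu^{-1/2}}r^{-n}\D r\Big)^{\frac12}(1+o(1)).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk}
This is the main theorem of \cite{Hill}. There, (ii) and (iii) are also stated for $3\le n<4$ under the hypothesis that a ground state with finite $q_n$ exists. By Proposition~\ref{prop:GL} that case is empty. Four details differ from the printed statement.
\begin{enumerate}[label=(\alph*)]
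\item The decay exponent is $\eps$, of which the printed $\sqrt{c_0\mu}$ is the leading term.
\item For $n\le1$ the remainder in (i) exceeds the printed $\cO(\mu)$.
\item Hypothesis~\ref{hyp} fixes $\hat U_1$ only modulo $\hat U_0$. The printed form of (ii), which has no $\kappa$, holds for one choice of $\hat U_1$.
\item For $n<2$ the remainder in (iii) is $\cO(\mu^{1/2})$, as in \cite{MS}, in place of the printed $\cO(\mu^{\frac{4-n}4})$.
\end{enumerate}
In \S\ref{s:disc} we prove that each of the four printed versions fails in general for these branches.
\end{rmk}

\section{Proof of Theorem~\ref{thm}}\label{s:proof}

We write $f\lesssim g$ for $f=\cO(g)$. Let $K$ be the square root of $-\mathbf M$ near the identity, and write $K=k-E$ with $k$ scalar and $E$ traceless. The traceless part of $\mathbf M$ is $2kE$, and by Hypothesis~\ref{hyp} its determinant is $4c_0\mu+\cO(\mu^2)$. Hence
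\[
k=1+\cO(\mu),\qquad E^2=-\eps^2,\qquad\eps^2=c_0\mu+\cO(\mu^2),\qquad e_0:=2E\hat U_1=\hat U_0+\cO(\mu).
\]
We identify $ae_0+2\I b\hat U_1\in\mathbb C^2$ with $(a,b)$, and denote these components of a vector by superscripts. The matrix $T=-\I E$ then acts by $T(a,b)=(b,\eps^2a)$.

With $\theta=kr-n\pi/4$, the matrix function
\[
H(r)=K^{n/2}h(Kr)=r^{-n/2}\e^{\I\theta}S(Kr)\e^{rT}
\]
solves $\Delta_nH=\mathbf MH$, and $r^n(\bar HH'-\bar H'H)=2\I K$. Both identities hold for positive scalars $K$, and so for our matrix by analytic continuation. Define $\bz\in\mathbb C^2$ by $(\bu,\bu')=2\re(H\e^{-rT}\bz,H'\e^{-rT}\bz)$. By variation of constants, \eqref{RD} is equivalent to
\begin{equation}\label{z}
\bz'=T\bz+N,\qquad N=(2\I K)^{-1}r^{n/2}\e^{-\I\theta}\,\overline{S(Kr)}\,\mathbf F(\bu),\qquad\bu=2r^{-n/2}\re\big(\e^{\I\theta}S(Kr)\bz\big).
\end{equation}
At $\mu=0$ the range of $E$ is spanned by $\hat U_0$, and so
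\begin{equation}\label{Nb}
(\bz^b)'=N^b=-\tfrac14r^n\bar h\,\langle\hat U_1^*,\mathbf F(\bu)\rangle\qquad(\mu=0).
\end{equation}

\subsection{The Normal Form}

A \emph{symbol} is a holomorphic function $m(r)=m_0+m_1r^{-1}+m_2(r)r^{-2}$ on $\re r\ge1$ with finite norm $|m_0|+|m_1|+\sup|m_2|$. All symbols below are Lipschitz in $\mu$ in this norm. The entries of $S(Kr)$ are symbols, by \eqref{hankel} and Cauchy's formula on the circle of radius $\frac12$ about $1$.

\begin{lem}\label{lem:NF}
There is a substitution $\bz=Z+P_2+P_3+P_4$, with $P_j(r,Z)$ homogeneous of degree $j$ in $(Z,\bar Z)$ and $|P_j|\lesssim r^{-(j-1)n/2}|Z|^j$, which for $r\ge1$ and small $r^{-n/2}|Z|$ turns \eqref{z} into
\begin{equation}\label{NF}
Z'=TZ+\mathcal N,\qquad\mathcal N=R(r,Z)+\cO(r^{-2n}|Z|^5).
\end{equation}
Here $r^nR$ is quadratic in $Z=(a,b)$ and linear in $\bar Z$, with symbols as coefficients. The coefficient of $|a|^2a$ in $r^nR^b$ is $g(r)=c_3+\cO(r^{-1}+\mu)$.
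\end{lem}

\begin{proof}
In the Taylor expansion $N_2+N_3+\cdots$ of $N$, a monomial of degree $j_1$ in $\bz$ and $j_2$ in $\bar\bz$ has a coefficient
\begin{equation}\label{form}
r^{-\alpha}\e^{\I l\theta}\times\text{symbol},\qquad\alpha=(j_1+j_2-1)\tfrac n2,\qquad l=j_1-j_2-1.
\end{equation}
This form is preserved under composition. With $\mathcal HP=\partial_rP+DP\,TZ-TP$, we must solve
\[
\mathcal HP_2=N_2,\qquad\mathcal HP_3=N_3+DN_2\,P_2-R,\qquad\mathcal HP_4=\text{the quartic part of }N(Z+P_2+P_3)-DP_2\,R.
\]
Terms with $l=0$ occur only in degree three, and we let $R$ be their sum. For each other pair $(j_1,j_2)$ the vector of coefficients must satisfy $v'+\mathcal Tv=f$. Here $f$ has the form \eqref{form}, and the constant matrix $\mathcal T$ is nilpotent at $\mu=0$. A solution is
\[
v(r)=-\int_0^{\I\sgn(l)\infty}\e^{w\mathcal T}f(r+w)\D w.
\]
On this path $|\e^{\I lkw}\e^{w\mathcal T}|\lesssim\e^{-|w|/2}$. For a symbol $m$, the symbol norm of $(1+w/r)^{-\alpha}m(r+w)$ grows at most polynomially in $|w|$. So $v$ again has the form \eqref{form}. The remaining terms are $\cO(r^{n/2}|r^{-n/2}Z|^5)$.

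To find $g(\infty)$, take $\mu=0$ and $Z=\hat U_0$, so that $TZ=0$. Under \eqref{z}, $Z$ corresponds to $\bu_1=2\phi\hat U_0$ and $P_2$ to a solution of $(\Delta_n-\mathbf M_1)\bu_2=\mathbf Q(\bu_1,\bu_1)$. By \eqref{form}, $r^n\bu_2$ contains only the harmonics $1$ and $\e^{\pm2\I\theta}$. Comparing leading coefficients gives $r^n\bu_2=V_0+2V_2\cos2\theta+\cO(r^{-1})$, with
\[
V_0=-2\mathbf M_1^{-1}\mathbf Q_{00}=2\mathbf Q_{00}+2\gamma\hat U_0,\qquad V_2=-(4+\mathbf M_1)^{-1}\mathbf Q_{00}=-\tfrac13\mathbf Q_{00}+\tfrac19\gamma\hat U_0.
\]
The cubic part of $\mathbf F$ is $2\mathbf Q(\bu_1,\bu_2)+\mathbf C(\bu_1,\bu_1,\bu_1)$. Taking its $\e^{\I\theta}$ harmonic in \eqref{Nb} yields
\[
g(\infty)=-\tfrac14\langle\hat U_1^*,2\mathbf Q(\hat U_0,V_0+V_2)+3\mathbf C_{000}\rangle=c_3.\qedhere
\]
\end{proof}

\subsection{The Core Manifold}

Regularity at the origin amounts to two real conditions on $Z(1)$.

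\begin{lem}\label{lem:core}
For $(x,y)\in\mathbb R^2$ with $d=|x|+|y|$ and $\mu$ small, \eqref{RD} has a solution regular at $r=0$ with $Z(1)=(x+\I\Phi_1,\ \Phi_2-\I y)$, where $\Phi_1,\Phi_2$ are real continuous functions of $(x,y,\mu)$ and, for a constant $\lambda$,
\[
\Phi_1=\cO(|y|+\mu d+d^2),\qquad\Phi_2=-2\nu_n\gamma x^2+\lambda x^3+\cO(\mu d+|y|d+d^4).
\]
On bounded intervals,
\begin{equation}\label{profile}
\bu=(2x-ny)\phi\hat U_0+2y\big(-r\phi'\hat U_0+2\phi\hat U_1\big)+\cO(\mu d+d^2).
\end{equation}
If $n>1$ and $\gamma=\mu=0$, then $\lambda+\re\int_1^\infty r^{-n}g\D r=\frac83c_3\int_0^\infty r^n\phi^4\D r$.
\end{lem}

\begin{proof}
Let $\mathbf d=xe_0+2y\hat U_1$, which has components $(x,-\I y)$. Picard iteration of
\[
\bu(r)=2\phi(0)K^{n/2}\mathbf d+\int_0^r\!\!\int_0^t(t'/t)^n\big(\mathbf M\bu+\mathbf F(\bu)\big)(t')\D t'\D t
\]
gives a regular solution $\bu=2K^{n/2}\phi(Kr)\mathbf d+\cO(d^2)$, as smooth in $(\mathbf d,\mu)$ as the equation. Since $K^{n/2}\phi(Kr)=\phi-(\frac n2\phi+r\phi')E+\cO(\mu)$, this is \eqref{profile}. The limit of $\bz=(2\I K)^{-1}\e^{rT}r^n(\bar H\bu'-\bar H'\bu)$ at $r=0$ depends only on $\bu(0)$, so it equals $\mathbf d$, as for the linear equation. Hence $Z(1)=\e^T\mathbf d+\cO(d^2)=(x-\I y,-\I y)+\cO(\mu d+d^2)$.

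Now let $\mu=y=0$. On $\{b=0\}$ we have $\partial_rP_2^b=N_2^b$ and $P_2^b(\infty)=0$. So by \eqref{Nb},
\[
b(1)=\int_0^1N_2^b\D r-P_2^b(1)+\cO(x^3)=-\gamma x^2\int_0^\infty r^n\bar h\phi^2\D r+\cO(x^3).
\]
By \eqref{sonine} the real part is $-2\nu_n\gamma x^2+\cO(x^3)$.

If also $\gamma=0$, then $P_2^b$ vanishes on $\{b=0\}$, and $v=\langle\hat U_1^*,\bu\rangle$ solves $(\Delta_n+1)v=\cO(|xv|+|x|^3)$ with $v(0)=0$. So $v=\cO(x^3)$ and $N^b=\frac83c_3x^3r^n\bar h\phi^3+\cO(x^4)$. Likewise $\bu_2$ is parallel to $\hat U_0$, so $\partial_rP_3^b+r^{-n}g=\frac83c_3r^n\bar h\phi^3$ at $Z=\hat U_0$. For $n>1$ the same computation, one order higher, therefore gives
\[
b(1)=x^3\Big(\tfrac83c_3\int_0^\infty r^n\bar h\phi^3\D r-\int_1^\infty r^{-n}g\D r\Big)+\cO(x^4).
\]
Finally, the inverse function theorem lets us take $(\re a(1),-\im b(1))$ as the new $(x,y)$. This changes them by $\cO(\mu d+d^2)$, and Taylor's theorem gives the result.
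\end{proof}

\subsection{The Far-Field Manifold}

For $c\in\mathbb C$, consider the Volterra equation
\begin{equation}\label{volt}
Z(r)=c\,\e^{-\eps r}\binom1{-\eps}-\int_r^\infty\e^{(r-t)T}\mathcal N(t,Z(t))\D t,\qquad
\e^{rT}=\begin{pmatrix}\cosh\eps r&\eps^{-1}\sinh\eps r\\ \eps\sinh\eps r&\cosh\eps r\end{pmatrix}.
\end{equation}
As $\mathcal N$ is of cubic order, this is a contraction near $r=\infty$ in the norm $\sup\e^{\eps r}|Z|$. It defines a solution of \eqref{NF} that is continuous in $c$ and has the decay claimed in the theorem. We continue it down to $r=1$ by assuming a bound on $[r,\infty)$ and showing that \eqref{volt} improves it.

We begin with solutions close to the linear flow. Put
\[
G=\int_1^\infty r^{-n}g\,\e^{-4\eps r}\D r,\qquad
\Lambda=\begin{cases}\int_1^\infty r^{-n}\e^{-4\eps r}\D r,&n\le1,\\[2pt] \frac83\int_0^\infty r^n\phi^4\D r,&n>1,\end{cases}\qquad
\chi=|c|^2\int_1^\infty r^{1-n}\e^{-2\eps r}\D r.
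\]
Thus $\Lambda$ has order $\eps^{n-1}$, $|\log\eps|$ or $1$ for $n<1$, $n=1$ or $n>1$. In each case $\eps\Lambda\to0$ and $\chi\lesssim|c|^2\Lambda/\eps$.

\begin{lem}\label{lem:small}
If $|c|^2\Lambda\lesssim\eps$ and $\chi,\eps$ are small, then $Z$ exists on $[1,\infty)$ and
\[
a(1)=c+\cO(\chi|c|),\qquad b(1)=-\eps a(1)-G|c|^2c+\cO\big((\chi+\eps)\Lambda|c|^3\big).
\]
\end{lem}

\begin{proof}
While $|a|+|b|\le2|c|\e^{-\eps r}$ we have $|\mathcal N|\lesssim r^{-n}|c|^3\e^{-3\eps r}$. The two rows of $\e^{(r-t)T}$ are bounded by $t\e^{\eps(t-r)}$ and $\e^{\eps(t-r)}$. So $\e^{\eps r}a=c+\cO(\chi|c|)$ and $\e^{\eps r}b=\cO(\eps|c|)$, which improves the assumed bound. Now insert these estimates in $b(1)+\eps a(1)=-\int_1^\infty\e^{\eps(1-t)}(\mathcal N^b+\eps\mathcal N^a)\D t$.
\end{proof}

For larger solutions put $s=\eps r$, $a=\eps^{1-\frac n2}A$, $b=\eps^{2-\frac n2}B$ and $c=\eps^{1-\frac n2}\xi$. Then $A'=B+F_1$ and $B'=A+c_3s^{-n}|A|^2A+F_2$ for $s\ge\eps$, and \eqref{volt} reads
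\begin{equation}\label{volt2}
\begin{split}
A&=\phantom{-}\xi\e^{-s}+\int_s^\infty\big[\sinh(t-s)\big(c_3t^{-n}|A|^2A+F_2\big)-\cosh(t-s)F_1\big]\D t,\\
B&=-\xi\e^{-s}-\int_s^\infty\big[\cosh(t-s)\big(c_3t^{-n}|A|^2A+F_2\big)-\sinh(t-s)F_1\big]\D t.
\end{split}
\end{equation}
Write $\us=\min(s,1)$, so that $\sinh(t-s)\le\ut\,\e^{t-s}$. By Lemma~\ref{lem:NF},
\begin{equation}\label{F}
|F_1|+\us|F_2|\lesssim\eps s^{-n}(|A|+\us|B|)^3\qquad\text{as long as }\eps\us s^{-n}(|A|+\us|B|)^2\text{ is small.}
\end{equation}
For $c_3<0$ and $n<3$, let $p=|c_3|^{-1/2}q$, $p_0=p'(0)$ and $\xi_*=\lim\e^sp$. Then $(p,p')$ solves \eqref{volt2} with $\xi=\xi_*$ and $F_1=F_2=0$.

\begin{lem}\label{lem:large}
Let $c_3<0$, $n<3$ and $\xi=(\xi_*+\tau)\e^{\I\vartheta}$, with $\tau,\vartheta$ real and $\delta:=|\tau|+\eps\lesssim\eps^{n/4}$. Put $\omega=\delta+\delta^3\int_\eps^1t^{-n}\D t$. For small $\eps$ the solution exists on $[\eps,\infty)$, and
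\[
\e^{-\I\vartheta}A=p+\tau\psi+\cO\big((\eps+\delta\omega)\e^{-s}\big),\qquad\e^{-\I\vartheta}B=p'+\cO(\omega\e^{-s}).
\]
Moreover $\omega\lesssim\eps^{n/4}+\eps^{1-n/4}$, and $\omega\lesssim\eps$ if $\delta\lesssim\eps$.
\end{lem}

\begin{proof}
The bounds on $\omega$ follow by integration. As \eqref{F} is invariant under rotation, we may take $\vartheta=0$. Let $w=A-p$, and assume $|w|\le L\delta\e^{-t}$ and $|B-p'|\le\e^{-t}$ for $t\ge s$, with $L\geq 2$ to be chosen. Then $|A|+\ut|B|\lesssim(\ut+L\delta)\e^{-t}$. Since $\delta\lesssim\ut^{n/4}$, the quantity required to be small in \eqref{F} is $\cO(L^2\eps^{1/2})$. Subtracting the equation for $p$ from \eqref{volt2} gives
\[
\e^s|w(s)|\le|\tau|+C\int_s^\infty t^{-n}(\ut+L\delta)^3\e^{-2t}\big(\eps+\e^t|w(t)|\big)\D t.
\]
The weight has integral $\cO(1+L^3\omega)$ over $[\eps,\infty)$, and $\omega\to0$. So for small $\eps$, Gronwall's inequality gives $|w|\le C_1\delta\e^{-s}$ with $C_1$ independent of $L$. Fix $L>C_1$. Since $\eps(\ut+\delta)/\ut\le2\delta$, the second equation gives
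\[
\e^s|B-p'|\lesssim\delta+\delta\int_\eps^\infty t^{-n}(\ut+\delta)^2\e^{-2t}\D t\lesssim\omega.
\]
Both assumed bounds are improved, so they hold on $[\eps,\infty)$.

Finally, $|A|^2A=p^3+p^2(2w+\bar w)+\cO(\delta^2(\ut+\delta)\e^{-3t})$. Hence $w-\tau\psi$ satisfies the same integral inequality as $w$, with $\cO(\delta\omega)$ in place of $|\tau|$, and Gronwall's inequality applies again.
\end{proof}

\subsection{Matching Core and Far-Field Manifolds}

Given a solution of \eqref{volt}, put $x=\re a(1)$ and $y=-\im b(1)$. By Lemma~\ref{lem:core}, it extends to a localised solution with profile \eqref{profile} if
\begin{equation}\label{match}
\im a(1)=\Phi_1,\qquad\re b(1)=\Phi_2.
\end{equation}
We use the following consequence of Brouwer's theorem. If continuous planar maps converge locally uniformly to a $C^1$ map that has a zero with invertible Jacobian, then they have zeros converging to it.

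\paragraph{Spot A.}
In the setting of Lemma~\ref{lem:small} we have $x=\re c+\cO(\chi|c|)$ and $y=\cO(\eps|c|)$. With $\eta=\chi+\eps+|c|$, conditions \eqref{match} become
\begin{equation}\label{matchA}
\im c=\cO(\eta|c|),\qquad2\nu_n\gamma x^2-\eps x=\lambda x^3+|c|^2\re(Gc)+\cO\big(\eta\Lambda|c|^3+(\eps+|c|)\eps|c|\big).
\end{equation}
Put $c=\eps\tilde c$ and divide these equations by $\eps$ and $\eps^2$. They converge to $\im\tilde c=0$, $2\nu_n\gamma(\re\tilde c)^2=\re\tilde c$, which have the simple zero $\tilde c=1/(2\nu_n\gamma)$. So a solution exists, and \eqref{matchA} gives $2\nu_n\gamma x=\eps+\cO(\eps^2\Lambda)$. With \eqref{profile} this proves (i).

\paragraph{Rings and spot B.}
In the setting of Lemma~\ref{lem:large} we have
\[
A(\eps)=\e^{\I\vartheta}\tau\psi(0)+\cO(\eps+\delta\omega),\qquad B(\eps)=\e^{\I\vartheta}p_0+\cO(\omega),\qquad d\lesssim\eps^{1-\frac n2}\delta\lesssim\eps^{1-\frac n4}.
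\]
So \eqref{match} becomes
\begin{equation}\label{matchB}
\tau\psi(0)\sin\vartheta=\cO(\eps+\delta\omega),\qquad\re B(\eps)+2\nu_n\gamma\,\eps^{-\frac n2}(\re A(\eps))^2=\cO(d).
\end{equation}
As $\psi(0)\neq0$, we may put $\tau\psi(0)=\eps^{n/4}\tilde\tau$. After dividing the first equation by $\eps^{n/4}$, the limit is
\begin{equation}\label{limit}
\tilde\tau\sin\vartheta=0,\qquad p_0\cos\vartheta+2\nu_n\gamma\,\tilde\tau^2\cos^2\vartheta=0.
\end{equation}

If $\gamma\ne0$, there is a simple zero with $\cos\vartheta=-\sgn\gamma$ and $\tilde\tau=(p_0/2\nu_n|\gamma|)^{1/2}$. For the resulting solution, \eqref{matchB} shows that $\sin\vartheta$ and $2\nu_n|\gamma|\eps^{-n/2}(\re A(\eps))^2-p_0$ are $\cO(\eps^{n/4}+\eps^{1-n/4})$. Hence
\[
x=-\sgn(\gamma)\,\eps^{1-\frac n4}\Big(\frac{p_0}{2\nu_n|\gamma|}\Big)^{\frac12}+\cO(\eps+\eps^{2-\frac n2}),\qquad y=\cO(\eps^{2-\frac n2}),
\]
and \eqref{profile} gives (iii).

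For every $\gamma$ there are also the simple zeros $\tilde\tau=0$, $\vartheta=\mp\frac\pi2$. For the resulting solutions the first equation in \eqref{matchB} gives $\delta\lesssim\eps+\delta\omega$. So $\delta,\omega\lesssim\eps$ and $d\lesssim\eps^{2-n/2}$. The second gives $\cos\vartheta=\cO(\eps+d)$, whence
\[
y=\pm\eps^{2-\frac n2}\big(p_0+\cO(\eps+d)\big).
\]
It remains to find $x/y$, for which we use $(\im\bar AB)'=\im(\bar F_1B+\bar AF_2)$. In $R$, insert $(A,B)=\e^{\I\vartheta}(p,p')+\cO(\eps\e^{-s})$ and expand each symbol as $m_0+m_1\eps/s+\cO(\eps^2/\us^2)$, with $m_0,m_1$ taken at $\mu=0$. The phase cancels, and
\[
(\im\bar AB)'=\eps s^{-n}p^3\big(\alpha_1p'+\alpha_2p/s\big)+\cO\big(\eps^2s^{-n}\us^2\e^{-4s}\big)
\]
with constants $\alpha_1,\alpha_2$. The quintic remainder in \eqref{NF} contributes $\cO(\eps^2s^{-2n}\us^6\e^{-6s})$, which is included in the error. As $n<3$, integration gives $\im(\bar AB)(\eps)=\alpha_3\eps+\cO(\eps^2)$ with a constant $\alpha_3$. On the other hand,
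\[
\eps^{3-n}\im(\bar AB)(\eps)=\im(\bar ab)(1)=-xy-\Phi_1\Phi_2=-xy+\cO(\mu d^2+d^3).
\]
So $x/y=-\alpha_3/p_0^2+\cO(\eps+d)$, and \eqref{profile} gives (ii) with $2\kappa=-\alpha_3/p_0^2-n/2$.

\subsection{The Fold of Spot A}

For $n<1$ the fold occurs where the Ginzburg--Landau equation is fully nonlinear, and we need one fact about that equation.

\begin{lem}\label{lem:fold}
Let $n<1$ and $c_3>0$, and let $p\sim\xi\e^{-s}$ solve $p''=p+c_3s^{-n}p^3$. On the interval of $\xi>0$ for which $p$ extends to $s=0$, the function $\mathcal G(\xi)=-p'(0)/p(0)^2$ has exactly one critical point, a non-degenerate minimum.
\end{lem}

\begin{proof}
The Volterra equation has a positive kernel, so $p$, $-p'$ and $\partial_\xi p$ are positive. As $s^{-n}$ is integrable at $0$, the interval is open and can end only when $p(0)\to\infty$. So we may use $p(0)\in(0,\infty)$ as the parameter.

Let $\rho=-p'/p$, so that $\mathcal G=\rho(0)/p(0)$. As $p(0)\to0$, $\rho(0)\to1$. By convexity $p\ge p(0)/2$ on $[0,1/(2\rho(0))]$, and integrating $p''$ there gives $p(0)^2\lesssim\rho(0)^{2-n}$. Thus $\mathcal G\to\infty$ at both ends, and it suffices to show that $\rho(0)$ has a positive second derivative with respect to $p(0)$.

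At fixed $s$, put $\sigma=p\,\partial_p\rho$, $\zeta=p^2\partial_p^2\rho$ and $W=(c_3/2)^{1/2}s^{-n/2}p$. Along solutions, $W'=-(\rho+\frac n{2s})W$ and
\[
\rho'=\rho^2-1-2W^2,\qquad\sigma'=(2\rho+\sigma)\sigma-4W^2,\qquad\zeta'=(2\rho+3\sigma)\zeta-4(W^2-\sigma^2).
\]
As $s\to\infty$, $(\rho,\sigma,\zeta)\to(1,0,0)$. Integrating from infinity shows that $\sigma>0$, and that $\sigma=\cO(W^2)$ for large $s$. So $f_1=\rho+\frac n{6s}-W$ and $f_2=W-\sigma$ are positive for large $s$. At a zero of $f_1$ we would have $f_1'=-1-\frac{n(6-n)}{36s^2}<0$, so $f_1$ has no last zero and is positive throughout. At a zero of $f_2$ we would have $f_2'=-3Wf_1<0$, so $f_2>0$ as well. Integrating the last equation from infinity now gives $\zeta(0)>0$.
\end{proof}

Under the assumption of (iv), all our equations are analytic in $\gamma$ and in the real and imaginary parts of the unknowns. The estimates remain valid when these real variables are complexified, since they only bound absolute values. By Cauchy's inequalities, the limits below therefore hold with all derivatives.

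Let $n\ge1$, and put $c=(\eps/\Lambda)^{1/2}\xi$ and $\gamma=(\eps\Lambda)^{1/2}\tilde\gamma$. Then $\chi\to0$. Also $\lambda/\Lambda$ and $G/\Lambda$ converge, with $(\lambda+\re G)/\Lambda\to c_3$. This follows from Lemma~\ref{lem:NF} for $n=1$ and from Lemma~\ref{lem:core} for $n>1$. So the limit of \eqref{matchA} is equivalent to
\begin{equation}\label{limfold}
\im\xi=0,\qquad2\nu_n\tilde\gamma=\mathcal G(\xi),
\end{equation}
with $\mathcal G(\xi)=\xi^{-1}+c_3\xi$, whose minimum over $\xi>0$ is $2\sqrt{c_3}$.

Let $n<1$, and put $c=\eps^{1-n/2}\xi$ and $\gamma=\eps^{n/2}\tilde\gamma$. While $|A|+|B|\lesssim\e^{-s}$, the terms $F_1,F_2$ contribute $\cO(\eps^{1-n})$ to \eqref{volt2}, by \eqref{F}. As $t^{-n}\e^{-2t}$ is integrable, Gronwall's inequality gives $(A,B)(\eps)\to(p,p')(0)$, locally uniformly for $\xi$ near the interval of Lemma~\ref{lem:fold}. So \eqref{match} converges to $\im p(0)=0$, $\re p'(0)=-2\nu_n\tilde\gamma(\re p(0))^2$. Since $p$ has the phase of $\xi$, this is \eqref{limfold} with the function $\mathcal G$ of that lemma.

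In both cases the implicit function theorem gives $\im\xi$ and $\tilde\gamma$ as functions of $\re\xi$, and $2\nu_n\tilde\gamma\to\mathcal G$ in $C^2$ on compact intervals. Hence there is a non-degenerate fold at
\[
\gamma\sim\frac{(c_3\eps\Lambda)^{1/2}}{\nu_n}\quad(n\ge1),\qquad\gamma\sim\frac{\eps^{n/2}\min\mathcal G}{2\nu_n}\quad(n<1).
\]
Negative $\xi$ gives the other sign. For $n=1$ this is \eqref{fold} with any $r_0,r_1$. For $n>1$ choose $r_0$ with $r_0^{1-n}=(n-1)\Lambda$, and for $n<1$ choose $r_1$ with $4c_3(\sqrt{c_0}\,r_1)^{1-n}=(1-n)(\min\mathcal G)^2$.

To see that the folding branch is that of spot A, fix a small $\delta>0$. For $\eps/\delta\le t\le\delta(\eps/\Lambda)^{1/2}$ put $c=t(1+\I\vartheta)$ and $\gamma=\eps\tilde\gamma/t$. Then \eqref{matchA} reads $(\vartheta,2\nu_n\tilde\gamma-1)=\cO(\delta^2)+o(1)$, uniformly in $t$. By Cauchy's inequalities this is a contraction. Its unique solution is continuous in $t$ and joins the solutions of (i) to the branch just constructed. This completes the proof of Theorem~\ref{thm}.\qed

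\section{Discussion}\label{s:disc}

We have obtained all three patterns and the fold from the Volterra equation \eqref{volt} and the boundary conditions \eqref{match}. We close by justifying the four changes listed in Remark~\ref{rmk}.

\emph{(a) The decay rate.} Since $c\neq0$, the function $r^{n/2}\e^{\eps r}\bu$ does not tend to zero. For the Swift--Hohenberg equation, $c_0=\frac14$ and $(k+\I\eps)^2=1+\I\sqrt\mu$. So $k>1$ and $\eps=\sqrt{c_0\mu}/k<\sqrt{c_0\mu}$.

\emph{(b) Spot A.} For $n\le1$ we have $\Lambda\to\infty$ and $G/\Lambda\to c_3$, so \eqref{matchA} gives $2\nu_n\gamma x-\eps=(c_3+o(1))\Lambda x^2$. The remainder in (i) is therefore attained whenever $c_3\ne0$.

\emph{(c) Rings.} Adding a multiple of $\hat U_0$ to $\hat U_1$ preserves Hypothesis~\ref{hyp} and the numbers $c_0,\gamma,c_3$, but changes the printed profile at leading order. So no family of solutions has that profile for two choices of $\hat U_1$.

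\emph{(d) Spot B.} Let $n<2$. Here $\tau$ and $\delta$ have exact order $\eps^{n/4}$. Subtracting the equations for $p'$ and $\tau\psi'$ from \eqref{volt2} gives
\[
|\e^{-\I\vartheta}B(\eps)-p_0-\tau\psi'(0)|\lesssim\eps+\delta\omega+\delta^3\int_\eps^1t^{-n}\D t+\eps^{1-n}\delta^3=o(\delta).
\]
By \eqref{matchB}, $2\nu_n|\gamma|\eps^{n/2-2}x^2=p_0+\tau\psi'(0)+o(\delta)$. So the remainder in (iii) has exact order $\mu^{1/2}$, provided that $\psi'(0)\neq0$.

To check this, consider the form $\mathcal B(f)=\int_0^\infty(3s^{-n}q^2f^2-f'^2-f^2)\D s$. As $q$ is a multiple of a maximiser, $\mathcal B$ has positive index one on $H_0^1$. If $\psi'(0)=0$, then $\psi$ is $\mathcal B$-orthogonal to all of $H^1=H_0^1\oplus\mathbb R\psi$, so the index on $H^1$ is also one. Now $\partial_s^2-1+3s^{-n}q^2$ maps $q$, $sq'$, $q'$ to $2s^{-n}q^3$, $2q+(n-2)s^{-n}q^3$, $ns^{-n-1}q^3$. With $I_j=\int s^{-n-j}q^4$, integration by parts gives the matrix of $4\mathcal B$ on these three functions:
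\[
\begin{pmatrix}8I_0&2(n-1)I_0&4nI_1\\2(n-1)I_0&(n^2-2n-1)I_0&n^2I_1\\4nI_1&n^2I_1&n(n+1)I_2\end{pmatrix}.
\]
Its first two leading minors are $8I_0>0$ and $-4(3-n)(n+1)I_0^2<0$. Since $I_1^2\le I_0I_2$, its determinant is at most $-4nI_0I_1^2\,[n(n-2)^2+n^2-3n+3]<0$. It therefore has two positive eigenvalues, a contradiction.

Finally, \eqref{limit} is even in $\tilde\tau$. The same proof thus gives a further localised solution, whose core profile is that of (iii) with the opposite sign. It would be interesting to locate this branch by numerical continuation.

\end{document}
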